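\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\O{\Omega}
\def\p{\partial}
\def\ep{\varepsilon}
\def\CG{\mathcal{C}}
\def\D{\mathcal{D}}
\def\dv{{\rm div}\,}

\title{Lagrangian Blowup Criteria for the Three-Dimensional Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the breakdown of a strong solution of the three-dimensional incompressible Navier-Stokes equations is detected by the net deformation of the fluid along its actual particle paths. In the whole space, or in a bounded domain with no-slip walls, the solution stays regular as long as the Cauchy-Green tensor of the flow map stays bounded and has uniformly vanishing mean oscillation. No bound on the velocity or on the rate of strain is assumed. We also show that every time interval ending at a singularity stretches some material element by a fixed factor, independent of the data and of the viscosity. In the whole space, both the supremum and the absolute value in the criteria of Beale-Kato-Majda and Ponce can be moved outside the time integral, provided that the integral is taken along particle paths and converges uniformly. For axisymmetric flows with swirl, boundedness of the Cauchy-Green tensor alone excludes blowup.
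\end{abstract}

\section{Introduction}

A homogeneous incompressible viscous fluid in a domain $\O\subset\R^3$ is described by the Navier-Stokes equations
\begin{equation}\label{ns}
\left\{\begin{aligned}
&u_t+u\cdot\nabla u-\nu\Delta u+\nabla P=0,\\
&\dv u=0,
\end{aligned}\right.
\end{equation}
for the velocity $u$ and the pressure $P$, with a constant viscosity $\nu>0$. We prescribe
\begin{equation}\label{ic}
u(x,0)=u_0(x)
\end{equation}
and consider two settings:

1) Cauchy problem: $\O=\R^3$, and $u$ has finite energy;

2) Dirichlet problem: $\O$ is a bounded domain with smooth boundary, and $u=0$ on $\p\O$.

We write $\omega={\rm curl}\,u$ for the vorticity, $\D(u)=\frac12(\nabla u+\nabla u^t)$ for the deformation tensor, and $\dot f=f_t+u\cdot\nabla f$ for the material derivative. Matrices carry the operator norm, and repeated indices are summed.

\begin{definition}[Strong solutions]
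A solution of (\ref{ns})--(\ref{ic}) is strong on $[0,T]$ if $u\in C([0,T];H^1_0(\O))\cap L^2(0,T;H^2(\O))$.
\end{definition}

The following local theory is classical; see \cite{Le,He,RRS}.

\begin{theorem}\label{t0}
Let $u_0\in H^1_0(\O)$ and $\dv u_0=0$. There is a unique strong solution on a maximal interval $[0,T^*)$. Both $u$ and $\nabla P$ belong to $C^\infty((0,T^*);H^m(\O))$ for every $m$. If $T^*<\infty$, then
\begin{equation}\label{leray}
\lim_{t\to T^*}\|\nabla u(t)\|_{L^2}=\infty .
\end{equation}
\end{theorem}

Many conditions are known to rule out (\ref{leray}). For the Cauchy problem they include the Prodi-Serrin conditions \cite{Se}, their endpoint \cite{ESS}, and the condition of Beir\~ao da Veiga \cite{BV},
\begin{equation}\label{bv}
\nabla u\in L^p(0,T^*;L^q),\qquad \frac2p+\frac3q=2,\quad \frac32<q<\infty .
\end{equation}
The limiting case $q=\infty$ corresponds to the conditions
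\begin{equation}\label{bkm}
\int_0^{T^*}\|\omega\|_{L^\infty}dt<\infty\qquad\mbox{or}\qquad\int_0^{T^*}\|\D(u)\|_{L^\infty}dt<\infty ,
\end{equation}
found for the Euler equations by Beale-Kato-Majda \cite{BKM} and by Ponce \cite{Po}. Later work replaced $L^\infty$ by $BMO$ \cite{KT}, kept only certain frequencies and times \cite{CS,Lu}, or kept only the middle eigenvalue of $\D(u)$ (see \cite{Mi} and its references). All these conditions measure the instantaneous size of the solution. In (\ref{bkm}), for instance, the supremum may be attained at a different particle at each instant, and a strain that is later undone is counted twice.

The deformation that the fluid actually undergoes is recorded by the flow map. For $0<s\le t<T^*$ and $a\in\overline\O$, define $X=X(t;s,a)$ by
\begin{equation}\label{flow}
\p_tX=u(X,t),\qquad X(s;s,a)=a .
\end{equation}
The deformation gradient and the Cauchy-Green tensor are
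\begin{equation}\label{cg}
F=\nabla_aX,\qquad \CG=F^tF .
\end{equation}
They satisfy $\det F=1$ and $\p_t\CG=2F^t\D(u)F$. Thus $\CG$ is the finite-strain counterpart of $\D(u)$, and it ignores rigid rotations.

For the Euler equations, Cauchy's formula $\omega(X,t)=F\,\omega(a,s)$ and \cite{BKM} show at once that a solution with bounded $\CG$ cannot blow up. H. Huang \cite{Hu} recently derived from the same formula a criterion involving three material directions along each path. Viscosity destroys Cauchy's formula. Its known substitutes replace the particle paths by diffusive ones (Constantin \cite{Co1}) or by random ones (Constantin-Iyer \cite{CI}). Paths of mollified velocities have been used in local regularity theory \cite{VY}, together with smallness of space-time integrals of $|\nabla u|^2$. This leaves a basic question which, to our knowledge, has not been answered: does the deformation along the true particle paths control the singularities of a viscous flow?

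We answer it with the following theorem. For a function $f$ on $\O$ and $r>0$, put
$$
{\rm osc}_r f=\sup_{a\in\overline\O,\ 0<r'\le r}\ \frac1{|\O\cap B(a,r')|}\int_{\O\cap B(a,r')}|f-f_{a,r'}|,
$$
where $f_{a,r'}$ is the mean of $f$ over $\O\cap B(a,r')$.

\begin{theorem}\label{t1}
Let $u$ be the solution in Theorem \ref{t0} of the Cauchy problem or of the Dirichlet problem, and suppose that $T^*<\infty$. Then for every $s\in(0,T^*)$,
\begin{equation}\label{main}
\sup_{s\le t<T^*}\|\CG(t;s,\cdot)\|_{L^\infty}=\infty\qquad\mbox{or}\qquad
\lim_{r\to0}\ \sup_{s\le t<T^*}{\rm osc}_r\,\CG(t;s,\cdot)>0 .
\end{equation}
In particular, the tensors $\CG(t;s,\cdot)$ cannot be uniformly bounded and have a common modulus of continuity.
\end{theorem}

For small deformations there is a quantitative statement, with constants that do not depend on the viscosity.

\begin{theorem}\label{t2}
There are constants $\delta_0\in(0,1)$ and $C$, depending only on $\O$, with the following property. Let $u$ be as in Theorem \ref{t0}, $0<s<T<T^*$ and $0<\delta\le\delta_0$. If $\|F(t;s,\cdot)\|_{L^\infty}\le1+\delta$ for $s\le t\le T$, then
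\begin{equation}\label{window}
\nu\|\nabla u(T)\|_{L^2}^2\le\nu\|\nabla u(s)\|_{L^2}^2+\frac{C\delta}{T-s}\|u_0\|_{L^2}^2 .
\end{equation}
Consequently, if $T^*<\infty$, then
\begin{equation}\label{stretch}
\sup_{s<t<T^*}\|F(t;s,\cdot)\|_{L^\infty}>1+\delta_0\qquad\mbox{for every }s\in(0,T^*).
\end{equation}
\end{theorem}

\begin{remark}
Since $\log|F|\le\int_s^t|\D(u)|(X(\tau;s,a),\tau)\,d\tau$, Ponce's criterion for (\ref{ns}) follows from (\ref{stretch}), in both settings. Theorem \ref{t1} allows arbitrarily large deformations and assumes no regularity of $\CG$ in time.
\end{remark}

\begin{remark}\label{rex}
These results cannot be reduced to the earlier criteria by an embedding of function spaces. Let $v\ne0$ be a divergence-free field in $C_c^\infty(\O)$, and consider the field $\theta'(t)v(x)$ with $\theta(t)=(T-t)\sin\big((T-t)^{-2}\big)$. Its flow map is the flow of $v$ at time $\theta(t)-\theta(s)$, so it converges smoothly as $t\to T$. On the other hand, no norm of this field is integrable in time up to $T$.
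\end{remark}

For the Cauchy problem, the conditions (\ref{bv}) and (\ref{bkm}) can themselves be imposed path by path.

\begin{theorem}\label{t3}
Let $\O=\R^3$ and $T^*<\infty$, and let $G$ denote either $\omega$ or $\D(u)$. There is an absolute constant $\delta_1>0$ such that, for every $s\in(0,T^*)$,
\begin{equation}\label{path1}
\sup_{a\in\R^3}\ \sup_{s<t<T^*}\left|\int_s^tG(X(\tau;s,a),\tau)\,d\tau\right|>\delta_1 .
\end{equation}
Moreover, if $\frac2p+\frac3q=2$ and $\frac52\le q<\infty$, then
\begin{equation}\label{path2}
\int_{\R^3}\left(\int_s^{T^*}|G(X(t;s,a),t)|^pdt\right)^{q/p}da=\infty .
\end{equation}
\end{theorem}

Here $q\ge p$, so (\ref{path2}) contains the criterion (\ref{bv}) for these exponents, by Minkowski's inequality. Since the flow is smooth on compact subintervals of $(0,T^*)$, we obtain exact descriptions of the lifespan.

\begin{corollary}
Let $0<s<T\le T^*$ and $T<\infty$. Then $T<T^*$ if and only if the tensors $\CG(t;s,\cdot)$, $s\le t<T$, are uniformly bounded and have a common modulus of continuity. If $\O=\R^3$, then $T<T^*$ if and only if the integrals $\int_s^t\omega(X(\tau;s,a),\tau)d\tau$ converge as $t\uparrow T$, uniformly in $a$.
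\end{corollary}

Absolute convergence is not required in the last condition. By comparison, (\ref{bkm}) is the Weierstrass test for these integrals.

Our last result removes the second alternative in (\ref{main}) for axisymmetric flows with arbitrary swirl. For them the criterion is exactly the one that Cauchy's formula gives for ideal fluids.

\begin{theorem}\label{t4}
Let $\O=\R^3$. Let $u_0\in H^2$ be divergence-free and axisymmetric about the $x_3$-axis, with $x_1u_0^2-x_2u_0^1\in L^\infty$. If $T^*<\infty$, then
$$
\sup_{s\le t<T^*}\|\CG(t;s,\cdot)\|_{L^\infty}=\infty\qquad\mbox{for every }s\in(0,T^*).
$$
\end{theorem}

\begin{remark}
A bound on $\CG$ is invariant under the scaling of (\ref{ns}). In this respect Theorem \ref{t4} is a Lagrangian counterpart of the exclusion of axisymmetric Type I singularities in \cite{CSTY,KNSS}. Without symmetry, we do not know whether boundedness of $\CG$ alone prevents blowup.
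\end{remark}

The difficulty in Theorems \ref{t1} and \ref{t2} is that the hypotheses give no bound on $\D(u)$: as in Remark \ref{rex}, the rate of strain may be huge and oscillate in time. Such an oscillation, however, requires a large acceleration. We test the momentum equation with the divergence of the stress, that is, with $\dot u$. This multiplier was used for compressible flows by Hoff \cite{Ho} and by Huang-Li-Xin \cite{HLX}. It puts $\|\dot u\|_{L^2}^2$ on the good side of the estimate, and we bound all the remaining terms by one fractional seminorm of $u$, which is preserved up to constants by bi-Lipschitz changes of variables. In Lagrangian variables $u=\p_tX$ and $\dot u=\p_t^2X$. Interpolation in time, frequency by frequency, then bounds that seminorm by the acceleration times the deviation of $X$ from an affine map on small balls. This deviation is controlled by $\CG$ alone, through the rigidity of near isometries \cite{Jo,Re}.

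Section 2 contains the proofs of Theorems \ref{t1} and \ref{t2}. Theorem \ref{t3} is proved in Section 3, and Theorem \ref{t4} in Section 4.

\section{Proof of Theorems \ref{t1} and \ref{t2}}

Let $u$ be as in Theorem \ref{t0}. It satisfies the energy equality
\begin{equation}\label{energy}
\|u(t)\|_{L^2}^2+2\nu\int_0^t\|\nabla u\|_{L^2}^2d\tau=\|u_0\|_{L^2}^2,\qquad 0\le t<T^* .
\end{equation}
In this section $C$ denotes constants depending only on $\O$. We fix $s\in(0,T^*)$ and write $X(t,a)$ for $X(t;s,a)$. When $\O$ is bounded, we extend $u$ and $\dot u$ by zero, and $X$ by the identity, outside $\O$. These extensions are continuous because $u=0$ on $\p\O$. In both settings $X(t,\cdot)$ is a measure-preserving homeomorphism of $\R^3$. If $|F|\le M$, then $|F^{-1}|\le M^2$ because $\det F=1$, and therefore
\begin{equation}\label{bilip}
M^{-2}|a-b|\le|X(t,a)-X(t,b)|\le M|a-b|,\qquad a,b\in\R^3 .
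\end{equation}

Let $\Delta_kv=\psi_k*v$, $k\in\mathbb Z$, be the homogeneous Littlewood-Paley blocks. Here $\psi_k=2^{3k}\psi(2^k\cdot)$, and $\psi$ is a radial Schwartz function whose Fourier transform is supported in an annulus. For $v\in L^4(\R^3)$ we use the seminorm
\begin{equation}\label{semi}
[v]^4=\int_{\R^3}\int_{\R^3}\frac{|v(x)-v(y)|^4}{|x-y|^5}\,dxdy\ \simeq\ \sum_k2^{2k}\|\Delta_kv\|_{L^4}^4 ;
\end{equation}
see \cite[Chapter 2]{BCD} for the equivalence. The norm of $W^{1/2,4}(\R^3)$ is $\|v\|_{L^4}+[v]$. For functions supported in a fixed bounded set, $\|v\|_{L^4}$ is bounded by a constant times $[v]$, as one sees by restricting $y$ to a ball outside that set.

Our first lemma shows that $[u]$ controls both the pressure and the stretching term. The first inequality is an instance of the known gain of regularity of the pressure (compare \cite{Co2,CDF}), and the second is a fractional Gagliardo-Nirenberg inequality (compare \cite{BM}).

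\begin{lemma}\label{l1}
Let $Q=\p_iu^j\p_ju^i$. For $0<t<T^*$,
\begin{equation}\label{e1}
\left|\int_\O PQ\,dx\right|\le C[u]^2\|\nabla P\|_{L^2(\O)},\qquad
\|\nabla u\|_{L^3(\O)}^3\le C[u]^2\|\nabla^2u\|_{L^2(\O)} .
\end{equation}
\end{lemma}

{\it Proof.} On $\R^3$ we have $\dv u=0$ and $Q=\p_i\p_j(u^iu^j)$ in the sense of distributions. Put $\delta_hu(x)=u(x-h)-u(x)$. Then
$$
\Delta_kQ(x)=\int\p_i\p_j\psi_k(h)\,\delta_hu^i(x)\,\delta_hu^j(x)\,dh ,
$$
since the terms containing $u(x)$ vanish, by $\dv u=0$ and $\int\p_i\p_j\psi_k=0$. As $\|\nabla^2\psi_k\|_{L^1}\le C2^{2k}$, the Minkowski and Cauchy-Schwarz inequalities give
$$
2^{-2k}\|\Delta_kQ\|_{L^2}^2\le C\int|\nabla^2\psi_k(h)|\,\|\delta_hu\|_{L^4}^4\,dh .
$$
We sum over $k$ and use $\sum_k|\nabla^2\psi_k(h)|\le C|h|^{-5}$ to get
$$
\|Q\|_{\dot H^{-1}(\R^3)}\le C[u]^2 .
$$
This proves the first inequality when $\O=\R^3$. When $\O$ is bounded, $\int_\O Q\,dx=0$, so we may assume that $P$ has mean zero. Then $P$ has an extension in $H^1(\R^3)$ of norm at most $C\|\nabla P\|_{L^2(\O)}$, and the inequality follows again.

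For the second inequality, let $v\in H^2(\R^3)$ and set
$$
g_1=\sup_k2^{-k/2}|\nabla\Delta_kv|,\qquad g_2=\sup_k2^{k}|\nabla\Delta_kv| .
$$
Bounding the suprema by $\ell^4$ and $\ell^2$ sums, respectively, we find $\|g_1\|_{L^4}\le C[v]$ and $\|g_2\|_{L^2}\le C\|\nabla^2v\|_{L^2}$. Also,
$$
|\nabla v|\le\sum_k\min\{2^{k/2}g_1,2^{-k}g_2\}\le Cg_1^{2/3}g_2^{1/3}.
$$
Hence $\|\nabla v\|_{L^3}^3\le C[v]^2\|\nabla^2v\|_{L^2}$. If $\O=\R^3$, take $v=u$. If $\O$ is bounded, let $v$ be the Stein extension \cite{St} of $u|_\O$. Restriction to $\O$ followed by this extension is bounded on $L^4(\R^3)$ and on $W^{1,4}(\R^3)$, hence on $W^{1/2,4}(\R^3)$. Thus $[v]\le C[u]$. Finally, $\|v\|_{H^2}\le C\|u\|_{H^2(\O)}\le C\|\nabla^2u\|_{L^2(\O)}$ because $u$ vanishes on $\p\O$. \hfill$\Box$

\begin{lemma}\label{l2}
There is $C_1=C_1(\O)$ such that, for $0<t<T^*$,
\begin{equation}\label{e2}
\nu\frac d{dt}\|\nabla u\|_{L^2}^2+\|\dot u\|_{L^2}^2\le C_1[u]^4 .
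\end{equation}
\end{lemma}

{\it Proof.} We have $\dot u=\nu\Delta u-\nabla P$ and $\dv\dot u=Q$ in $\O$, and $\dot u=0$ on $\p\O$. Multiply the first identity by $\dot u$ and integrate by parts. Since $\int_\O u\cdot\nabla(\p_ju^i\p_ju^i)\,dx=0$, we obtain
\begin{equation}\label{e3}
\frac\nu2\frac d{dt}\|\nabla u\|_{L^2}^2+\|\dot u\|_{L^2}^2=-\nu\int_\O\p_ju^i\,\p_ju^k\,\p_ku^i\,dx+\int_\O PQ\,dx ,
\end{equation}
where, as in (\ref{energy}), $\|\nabla u\|_{L^2}^2$ stands for $\int_\O\p_ju^i\p_ju^i\,dx$. The $L^2$ estimate for the stationary Stokes system reads
$$
\nu\|\nabla^2u\|_{L^2(\O)}+\|\nabla P\|_{L^2(\O)}\le C\|\dot u\|_{L^2}.
$$
By Lemma \ref{l1}, the right side of (\ref{e3}) is therefore at most $C[u]^2\|\dot u\|_{L^2}$. Young's inequality gives (\ref{e2}). \hfill$\Box$

\medskip
The next two lemmas are kinematic and do not use the equations. The first is the one-dimensional Gagliardo-Nirenberg inequality, in a form convenient for us.

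\begin{lemma}\label{l3}
Let $I$ be an interval of length $\tau$ and $f\in H^2(I;\R^m)$. Then
\begin{equation}\label{e4}
\int_I|f'|^4dt\le121\,\|f\|_{L^\infty(I)}^2\int_I\big(|f''|^2+\tau^{-2}|f'|^2\big)dt .
\end{equation}
\end{lemma}

{\it Proof.} By scaling we may take $\tau=1$. Let $A$ and $B$ be the integrals on the left and on the right of (\ref{e4}). First,
$$
\sup_I|f'|^3\le\int_I|f'|^3dt+3\int_I|f'|^2|f''|dt\le4\sqrt{AB}.
$$
Integrating by parts in $A=\int_If'\cdot|f'|^2f'\,dt$, we then get
$$
A\le\|f\|_{L^\infty}\Big(2\sup_I|f'|^3+3\int_I|f'|^2|f''|dt\Big)\le11\|f\|_{L^\infty}\sqrt{AB},
$$
which is (\ref{e4}). \hfill$\Box$

\begin{lemma}\label{l4}
Let $Z$, $Z_t$, $Z_{tt}$ be bounded and continuous on $[s,T]\times\R^3$, with $Z_t,Z_{tt}\in L^\infty(s,T;L^2)$. Let $k_0\in\mathbb Z\cup\{-\infty\}$, and assume that
\begin{equation}\label{e5}
\|\Delta_kZ(t)\|_{L^\infty}\le\eta\,2^{-k}\qquad\mbox{for }k\ge k_0,\quad s\le t\le T .
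\end{equation}
Then
\begin{equation}\label{e6}
\int_s^T[Z_t]^4dt\le C\eta^2\int_s^T\Big(\|Z_{tt}\|_{L^2}^2+\frac{\|Z_t\|_{L^2}^2}{(T-s)^2}\Big)dt+C2^{5k_0}\int_s^T\|Z_t\|_{L^2}^4dt .
\end{equation}
\end{lemma}

{\it Proof.} For $k\ge k_0$, apply Lemma \ref{l3} to $t\mapsto\Delta_kZ(t,a)$ and integrate in $a$. By (\ref{e5}),
$$
2^{2k}\int_s^T\|\Delta_kZ_t\|_{L^4}^4dt\le121\eta^2\int_s^T\Big(\|\Delta_kZ_{tt}\|_{L^2}^2+\frac{\|\Delta_kZ_t\|_{L^2}^2}{(T-s)^2}\Big)dt .
$$
For $k<k_0$, Bernstein's inequality gives $2^{2k}\|\Delta_kZ_t\|_{L^4}^4\le C2^{5k}\|Z_t\|_{L^2}^4$. Now sum over $k$, using (\ref{semi}) and $\sum_k\|\Delta_kw\|_{L^2}^2\le C\|w\|_{L^2}^2$. \hfill$\Box$

\medskip
{\it Proof of Theorem \ref{t2}.} Let $Z(t,a)=X(t,a)-a$. Then $Z_t=u\circ X$ and $Z_{tt}=\dot u\circ X$, so that
$$
\|Z_t\|_{L^2}=\|u\|_{L^2}\le\|u_0\|_{L^2},\qquad\|Z_{tt}\|_{L^2}=\|\dot u\|_{L^2}.
$$
Put $A_\pm=X(t,a\pm h)-X(t,a)$. The parallelogram law and (\ref{bilip}) with $M=1+\delta$ give
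\begin{align*}
|A_++A_-|^2&=2|A_+|^2+2|A_-|^2-|A_+-A_-|^2\\
&\le4\big((1+\delta)^2-(1+\delta)^{-4}\big)|h|^2\le28\delta|h|^2 .
\end{align*}
Since $\psi$ is even and has integral zero,
$$
|\Delta_kZ(t,a)|=\frac12\left|\int\psi_k(h)(A_++A_-)\,dh\right|\le C\sqrt\delta\,2^{-k},\qquad k\in\mathbb Z .
$$
A change of variables in (\ref{semi}), together with (\ref{bilip}), shows that $[u]^4\le(1+\delta)^{10}[Z_t]^4$. Lemma \ref{l4} with $k_0=-\infty$ now yields
$$
\int_s^T[u]^4dt\le C_2\delta\int_s^T\|\dot u\|_{L^2}^2dt+\frac{C_2\delta}{T-s}\|u_0\|_{L^2}^2 .
$$
Choose $\delta_0\in(0,1)$ with $C_1C_2\delta_0\le1$. Integrating (\ref{e2}) over $(s,T)$ gives (\ref{window}). If $T^*<\infty$ and (\ref{stretch}) failed for some $s$, then (\ref{window}) would bound $\|\nabla u(T)\|_{L^2}$ as $T\to T^*$, contrary to (\ref{leray}). \hfill$\Box$

\medskip
We turn to Theorem \ref{t1}. Suppose that $T^*<\infty$ and that (\ref{main}) fails, so that for some $M\ge1$,
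\begin{equation}\label{contra}
\sup_{s\le t<T^*}\|F(t)\|_{L^\infty}\le M,\qquad\lim_{r\to0}\ \sup_{s\le t<T^*}{\rm osc}_r\,\CG(t)=0 .
\end{equation}
The shear at the wall need not be small now. The extension of $X$ by the identity may then have a large kink, so we use an odd reflection instead.

If $\O=\R^3$, let $E$ be the identity operator. If $\O$ is bounded, let $\sigma$ be the reflection across $\p\O$ along normal lines in a tubular neighborhood $N$ of $\p\O$. Take $\chi\in C_c^\infty(N)$ equal to $1$ near $\p\O$, and set
$$
Ev=v\quad\mbox{in }\overline\O,\qquad Ev=-\chi\,v\circ\sigma\quad\mbox{outside }\overline\O .
$$
The operator $E$ is bounded from $L^2(\O)$ to $L^2(\R^3)$. We define
\begin{equation}\label{defZ}
Y(t,a)=X(t,a)-a,\qquad Z(t)=E\big(Y(t)|_{\overline\O}\big).
\end{equation}
The maps $Z(t)$ are Lipschitz on $\R^3$, uniformly for $s\le t<T^*$. In the bounded case this uses $Y=0$ on $\p\O$ and $|Y|\le{\rm diam}\,\O$.

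\begin{lemma}\label{l5}
Under (\ref{contra}), the function $Z$ in (\ref{defZ}) satisfies
\begin{equation}\label{e7}
\lim_{k\to\infty}\ \sup_{s\le t<T^*}2^k\|\Delta_kZ(t)\|_{L^\infty}=0 .
\end{equation}
\end{lemma}

{\it Proof.} Take any sequences $k_n\to\infty$, $t_n\in[s,T^*)$ and $a_n\in\R^3$. Put $r_n=2^{-k_n}$ and
$$
Z_n(z)=r_n^{-1}\big(Z(t_n,a_n+r_nz)-Z(t_n,a_n)\big).
$$
Then $2^{k_n}\Delta_{k_n}Z(t_n,a_n)=\int\psi Z_n\,dz$. The $Z_n$ are uniformly Lipschitz and vanish at the origin, so a subsequence converges locally uniformly to a map $Z_\infty$. Since $\psi$ is orthogonal to affine functions, it suffices by dominated convergence to show that $Z_\infty$ is affine. Below we pass to further subsequences as needed.

{\it Step 1.} Let $b_n\in\overline\O$. The domains $(\O-b_n)/r_n$ converge to a set $H$, which is $\R^3$ or an open half-space. The maps
$$
X_n(z)=r_n^{-1}\big(X(t_n,b_n+r_nz)-X(t_n,b_n)\big)
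$$
converge locally uniformly to a Lipschitz map $X_\infty$. We claim that $X_\infty$ is affine on $H$.

Let $B$ be a ball with $\overline B\subset H$. For large $n$ the ball $b_n+r_nB$ lies in $\O$. By (\ref{contra}), $\nabla X_n^t\nabla X_n$ converges a.e.\ in $B$ to a constant matrix. This matrix has determinant one, and we write it as $A^2$ with $A$ symmetric and positive definite. Then $|\nabla X_nA^{-1}|\to1$ a.e.\ in $B$, boundedly. As $\nabla X_n\to\nabla X_\infty$ weakly-$*$ in $L^\infty(B)$, convexity of the norm and weak continuity of the Jacobian give
$$
|\nabla X_\infty A^{-1}|\le1,\qquad\det(\nabla X_\infty A^{-1})=1\qquad\mbox{a.e.\ in }B .
$$
Hence $\nabla X_\infty A^{-1}\in SO(3)$ a.e.\ in $B$. By the Liouville-Reshetnyak theorem \cite{Re}, a Lipschitz map on a connected open set whose gradient lies in $SO(3)$ a.e.\ is affine. We apply this to $X_\infty\circ A^{-1}$ and conclude that $X_\infty$ is affine on $B$. Since $H$ is connected, the claim follows. The corresponding limit $Y_\infty(z)=X_\infty(z)-z$ of the rescalings of $Y$ is affine on $H$ as well.

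{\it Step 2.} If $\O=\R^3$, Step 1 with $b_n=a_n$ finishes the proof. Otherwise put $d_n={\rm dist}(a_n,\p\O)/r_n$. There are three cases.

(i) If $d_n\to\infty$ and $a_n\in\O$, Step 1 applies with $b_n=a_n$ and $H=\R^3$.

(ii) If $d_n$ is bounded, we may replace $a_n$ by a nearest point of $\p\O$. This changes $Z_\infty$ only by a translation of $z$ and an additive constant. By Step 1, $Z_\infty$ is affine on a half-space $H$. It vanishes on $\p H$. It is also odd under the orthogonal reflection across $\p H$, because the derivative of $\sigma$ at a boundary point is the reflection across the tangent plane. Thus $Z_\infty$ is affine on $\R^3$.

(iii) Let $d_n\to\infty$ and $a_n\notin\O$. If $a_n$ stays a positive distance away from ${\rm supp}\,\chi$, then $Z_\infty=0$. Otherwise we may assume that $a_n\to a_*\in{\rm supp}\,\chi$ and $Y(t_n,\sigma(a_n))\to Y_*$. Apply Step 1 with $b_n=\sigma(a_n)$, for which $H=\R^3$. The formula $Z=-\chi\,Y\circ\sigma$ gives
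$$
Z_\infty(z)=-\chi(a_*)\,Y_\infty\big(\nabla\sigma(a_*)z\big)-\big(\nabla\chi(a_*)\cdot z\big)Y_* ,
$$
and this map is affine. \hfill$\Box$

\medskip
{\it Proof of Theorem \ref{t1}.} Assume (\ref{contra}), and let $v=u\circ X$, which is zero outside $\O$. Then $Z_t=E(v|_{\overline\O})$ and $Z_{tt}=E((\dot u\circ X)|_{\overline\O})$, so
\begin{equation}\label{e8}
\|Z_t\|_{L^2}\le C\|u_0\|_{L^2},\qquad\|Z_{tt}\|_{L^2}\le C\|\dot u\|_{L^2}.
\end{equation}
We also have
\begin{equation}\label{e9}
[u]^4\le M^{10}[v]^4\le CM^{10}[Z_t]^4 .
\end{equation}
The first inequality comes from (\ref{bilip}), and the second is trivial if $\O=\R^3$. If $\O$ is bounded, then $v\in W^{1,4}_0(\O)\subset W^{1/2,4}_0(\O)$. Extension by zero is bounded from $W_0^{1/2,4}(\O)$ to $W^{1/2,4}(\R^3)$, since $\frac12-\frac14$ is not an integer \cite[Section 1.4.4]{Gr}. Hence $[v]\le C\|v\|_{W^{1/2,4}(\O)}\le C[Z_t]$, where we used that $Z_t$ extends $v|_\O$ and is supported in a fixed bounded set.

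By Lemma \ref{l5}, for each $\eta>0$ there is $k_0\in\mathbb Z$ such that (\ref{e5}) holds for all $T<T^*$. Lemma \ref{l4}, (\ref{e8}) and (\ref{e9}) then give
$$
\int_s^T[u]^4dt\le C_3M^{10}\left(\eta^2\int_s^T\|\dot u\|_{L^2}^2dt+\frac{\eta^2\|u_0\|_{L^2}^2}{T-s}+2^{5k_0}T^*\|u_0\|_{L^2}^4\right).
$$
Fix $\eta$ with $C_1C_3M^{10}\eta^2\le1$ and integrate (\ref{e2}) over $(s,T)$. The acceleration term is absorbed, and $\|\nabla u(T)\|_{L^2}$ stays bounded as $T\to T^*$. This is incompatible with (\ref{leray}), and the theorem is proved. \hfill$\Box$

\section{Proof of Theorem \ref{t3}}

In this section $\O=\R^3$. Since $\Delta u=-{\rm curl}\,\omega=2\,\dv\D(u)$, the Calder\'on-Zygmund inequality gives, for either choice of $G$,
\begin{equation}\label{cz}
\|\nabla u\|_{L^4}\le C\|G\|_{L^4}.
\end{equation}
We work one derivative higher than in Section 2, so that the interpolation in time can be carried out on each particle path separately. For $s<T<T^*$ set
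\begin{align*}
\Phi(T)&=\sup_{s\le t\le T}\nu\|\nabla\omega\|_{L^2}^2+\int_s^T\big(\nu^2\|\Delta\omega\|_{L^2}^2+\|\dot G\|_{L^2}^2\big)dt,\\
\Psi(T)&=\Phi(T)+\frac1{(T-s)^2}\int_s^T\|G\|_{L^2}^2dt .
\end{align*}
Both are finite. By (\ref{energy}), $\Psi(T)-\Phi(T)$ stays bounded as $T\to T^*$.

\begin{lemma}\label{l6}
There is an absolute constant $C_4$ such that
\begin{equation}\label{f1}
\Phi(T)\le C_4\nu\|\nabla\omega(s)\|_{L^2}^2+C_4\int_s^T\|G\|_{L^4}^4dt .
\end{equation}
\end{lemma}

{\it Proof.} Multiply the vorticity equation $\dot\omega-\nu\Delta\omega=\omega\cdot\nabla u$ by $-\nu\Delta\omega$ and integrate. Two integrations by parts and $\dv u=0$ show that
$$
\int u^k\p_k\omega\cdot\Delta\omega\,dx=-\int\p_ju^k\,\p_k\omega\cdot\p_j\omega\,dx=\int\p_ju^k\,\omega\cdot\p_k\p_j\omega\,dx .
$$
Both nonlinear terms are therefore bounded by $C\nu\|\nabla u\|_{L^4}^2\|\Delta\omega\|_{L^2}$, and
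\begin{equation}\label{f2}
\nu\frac d{dt}\|\nabla\omega\|_{L^2}^2+\nu^2\|\Delta\omega\|_{L^2}^2\le C\|\nabla u\|_{L^4}^4 .
\end{equation}
The material derivative of $\nabla u$ equals $\nu\nabla\Delta u-\nabla^2P-(\nabla u)^2$, and $-\Delta P=\p_iu^j\p_ju^i$. Hence
\begin{equation}\label{f3}
\|\dot G\|_{L^2}\le C\nu\|\Delta\omega\|_{L^2}+C\|\nabla u\|_{L^4}^2 .
\end{equation}
Now (\ref{f1}) follows from (\ref{f2}), (\ref{f3}) and (\ref{cz}). \hfill$\Box$

\medskip
Suppose that, for some $s\in(0,T^*)$,
\begin{equation}\label{f4}
\int_s^T\|G\|_{L^4}^4dt\le\frac1{2C_4}\Psi(T)\qquad\mbox{for all }T\in(s,T^*).
\end{equation}
Then $\Phi(T)$ stays bounded as $T\to T^*$, by Lemma \ref{l6}. Since $\|\nabla u\|_{L^2}^2\le C\|u\|_{L^2}\|\nabla\omega\|_{L^2}$, this contradicts (\ref{leray}). It is thus enough to derive (\ref{f4}) from the failure of (\ref{path1}) or of (\ref{path2}). Put $g(t,a)=G(X(t;s,a),t)$, so that $g_t=\dot G\circ X$.

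If (\ref{path1}) fails, apply Lemma \ref{l3} to $f(t)=\int_s^tg(\tau,a)d\tau$ and integrate in $a$. Because $X$ preserves measure, we get
$$
\int_s^T\|G\|_{L^4}^4dt\le C\delta_1^2\,\Psi(T)
$$
with an absolute constant $C$. This is (\ref{f4}) when $\delta_1$ is a small absolute constant.

Suppose next that (\ref{path2}) fails. The integral in (\ref{path2}) over a given time interval does not depend on the time at which the particles are labelled. By dominated convergence, we can therefore move $s$ toward $T^*$ and make
$$
\ep=\Big(\int_{\R^3}\|g(\cdot,a)\|_{L^p(s,T^*)}^q\,da\Big)^{1/q}
$$
as small as we wish. From here on $C$ may depend on $q$ and $\nu$, but not on $s$ or $T$. Let $I=(s,T)$ and
$$
h(a)=\|g_t(\cdot,a)\|_{L^2(I)}+(T-s)^{-1}\|g(\cdot,a)\|_{L^2(I)},
$$
so that $\|h\|_{L^2}^2\le2\Psi(T)$. For each $a$,
\begin{equation}\label{f5}
\sup_I|g|^{1+p/2}\le\frac1{T-s}\int_I|g|^{1+p/2}dt+C\int_I|g|^{p/2}|g_t|\,dt\le C\|g\|_{L^p(I)}^{p/2}\,h .
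\end{equation}
Define
$$
\beta=\frac1p-\frac1q\in[0,1),\qquad\theta=\frac\beta{1+\beta},\qquad\ell=\frac{10(1+\beta)}{4+\beta}\in\Big[\frac52,4\Big).
$$
The relation between $p$ and $q$ gives $1/q=2(1-\beta)/5$, and hence
$$
\frac1\ell=\frac{1-\theta}p-\frac\theta2=\frac{1-\theta}q+\frac\theta2 .
$$
Note that $\ell\ge p$. By the first of these identities, interpolation between $L^p(I)$ and (\ref{f5}) gives $\|g\|_{L^\ell(I)}\le C\|g\|_{L^p(I)}^{1-\theta}h^\theta$. By the second, H\"older's inequality in $a$ gives
\begin{equation}\label{f6}
\|G\|_{L^\ell(\R^3\times I)}\le C\ep^{1-\theta}\Psi(T)^{\theta/2}.
\end{equation}
On the other hand, the inequality $\|G\|_{L^{10}}\le C\|\nabla G\|_{L^2}^{4/5}\|\nabla^2G\|_{L^2}^{1/5}$ implies
\begin{equation}\label{f7}
\|G\|_{L^{10}(\R^3\times I)}\le C\Psi(T)^{1/2}.
\end{equation}
With $\alpha=(1+\beta)/2$ we have $\frac14=\frac\alpha\ell+\frac{1-\alpha}{10}$ and $\alpha(1-\theta)=\frac12$. Interpolating between (\ref{f6}) and (\ref{f7}), we arrive at
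$$
\int_s^T\|G\|_{L^4}^4dt\le C\ep^2\,\Psi(T).
$$
For small $\ep$ this is (\ref{f4}), and Theorem \ref{t3} follows. \hfill$\Box$

\section{The axisymmetric flows}

We now prove Theorem \ref{t4}. By rescaling time we may take $\nu=1$. The solution is axisymmetric by uniqueness. Let $r=(x_1^2+x_2^2)^{1/2}$ and $\Gamma=x_1u^2-x_2u^1$. The function $\Gamma$ is smooth, vanishes to second order on the axis, and satisfies
\begin{equation}\label{g1}
\dot\Gamma=\Delta\Gamma-\frac2r\p_r\Gamma,\qquad\|\Gamma(t)\|_{L^\infty}\le\|\Gamma(0)\|_{L^\infty}.
\end{equation}
We use the following criterion of Lei and Zhang \cite{LZ}; see also \cite{We}.

\begin{lemma}\label{l7}
Let $u$ be an axisymmetric strong solution on $[s,T)$, with $T<\infty$, $u(s)\in H^2(\R^3)$ and $\Gamma(s)\in L^\infty$. Suppose that for some $K>0$ and $r_0\in(0,\frac12)$,
$$
|\Gamma(x,t)|\le K|\log r|^{-2}\qquad\mbox{for }r\le r_0,\quad s\le t<T .
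$$
Then $u$ continues as a strong solution beyond $T$.
\end{lemma}

Assume that $T^*<\infty$ and that $|F(t;s,\cdot)|\le M$ for $s\le t<T^*$. In this section $C$ denotes constants depending only on $M$. Let $\varrho=(a_1^2+a_2^2)^{1/2}$. The flow maps the axis onto itself, so (\ref{bilip}) gives
\begin{equation}\label{g2}
M^{-2}\varrho\le r(X(t,a))\le M\varrho .
\end{equation}
The velocity disappears from (\ref{g1}) in Lagrangian variables. Indeed, $\gamma=\Gamma\circ X$ solves
\begin{equation}\label{g3}
\gamma_t-\dv(\CG^{-1}\nabla\gamma)+b\cdot\nabla\gamma=0,\qquad b=F^{-1}\Big(\frac{2\nabla r}r\Big)\circ X,
\end{equation}
where
\begin{equation}\label{g4}
M^{-2}I\le\CG^{-1}\le M^4I,\qquad|b|\le2M^4/\varrho .
\end{equation}
For a compactly supported Lipschitz function $w$, returning to Eulerian variables gives
\begin{equation}\label{g5}
\int b\cdot\nabla w\,da=\int\frac2r\,\p_r(w\circ X^{-1})\,dx=-4\pi\int_\R w(0,0,a_3)\,j(t,a_3)\,da_3 ,
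\end{equation}
with $j=|\p_{a_3}X(t,0,0,a_3)|\ge M^{-2}$. So the axis acts as a source in (\ref{g3}). This mechanism is known from the Eulerian H\"older estimates for $\Gamma$ in \cite{CSTY,NU}, where a critical bound on the velocity is assumed.

\begin{lemma}\label{l8}
There is $c=c(M)\in(0,1)$ with the following property. Let $R>0$ and $s+16R^2\le\bar t<T^*$. If $|\gamma|\le m$ for $\varrho\le4R$ and $\bar t-16R^2\le t\le\bar t$, then $|\gamma(\bar t,\bar a)|\le(1-c)m$ at every point $\bar a$ with $\varrho(\bar a)=R$.
\end{lemma}

{\it Proof.} The form of (\ref{g3}) and the properties (\ref{g4}), (\ref{g5}) are preserved by parabolic scaling and by translations in $t$ and $a_3$. We may thus take $R=m=1$ and $\bar t=\bar a_3=0$. Let $v$ be either $1-\gamma$ or $1+\gamma$. Then $v$ solves (\ref{g3}), $v=1$ on the axis, and $0\le v\le2$ in the region considered. We must bound $v(0,\bar a)$ from below. For $0<\kappa\le\frac14$ put
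\begin{align*}
D&=\{\varrho\le2,\ |a_3|\le2,\ -8\le t\le-2\},\\
D_\kappa&=\{\kappa\le\varrho\le3,\ |a_3|\le3,\ -9\le t\le-1\},\qquad\ep=\sup_{D_\kappa}v .
\end{align*}

Let $w$ be $\gamma$ or $v$, and let $\zeta$ be a space-time cutoff function such that $w\zeta$ vanishes on the axis. Then $\int b\cdot\nabla(w^2\zeta^2)\,da=0$ by (\ref{g5}). Multiplying the equation for $w$ by $w\zeta^2$, we obtain
\begin{equation}\label{g6}
\iint|\nabla w|^2\zeta^2\le C\iint w^2\Big(|\zeta\zeta_t|+|\nabla\zeta|^2+\frac{|\zeta\nabla\zeta|}\varrho\Big).
\end{equation}
We apply (\ref{g6}) twice: first to $w=\gamma$, with $\zeta=1$ on $D$; then to $w=v$, with $\zeta$ supported in $D_\kappa$, $\zeta=1$ on $D\cap\{\varrho\ge2\kappa\}$ and $|\nabla\zeta|\le C/\kappa$. Since $1/\varrho$ is locally integrable, the results are
$$
\iint_D|\nabla v|^2\le C,\qquad\iint_{D\cap\{\varrho\ge2\kappa\}}|\nabla v|^2\le C\frac{\ep^2}{\kappa^2}.
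$$
The set $D\cap\{\varrho<2\kappa\}$ has measure at most $C\kappa^2$, and the integral of $1/\varrho$ over it is at most $C\kappa$. Therefore
\begin{equation}\label{g7}
\iint_D\Big(|\nabla v|+\frac v\varrho\Big)\le C\Big(\kappa+\frac\ep\kappa\Big).
\end{equation}

Now fix a smooth $\phi\ge0$, supported in $D$ and equal to $1$ on $\{\varrho\le1,\ |a_3|\le1,\ -6\le t\le-4\}$. Multiply the equation for $v$ by $\phi$ and use (\ref{g5}) with $w=v\phi$. As $v=1$ on the axis,
$$
4\pi\iint\phi(t,0,0,a_3)\,j\,da_3dt=\iint\big(-v\phi_t+\CG^{-1}\nabla v\cdot\nabla\phi-v\,b\cdot\nabla\phi\big).
$$
The left side is at least $16\pi M^{-2}$. By (\ref{g4}) and (\ref{g7}), it follows that $1\le C_5(\kappa+\ep/\kappa)$ for some $C_5=C_5(M)\ge2$. We choose $\kappa=1/(2C_5)$ and find $\ep\ge\kappa^2$.

In the connected set $\{\kappa/2<\varrho<4,\ |a_3|<4\}$, equation (\ref{g3}) is uniformly parabolic and has a bounded drift, with bounds depending only on $M$. The Harnack inequality for nonnegative solutions of such equations \cite{AS} bounds the supremum over a compact set by a constant times the value at any point of that set at a later time. In our case it gives $\ep\le Cv(0,\bar a)$. Hence $v(0,\bar a)\ge\kappa^2/C$, as required. \hfill$\Box$

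\medskip
{\it Proof of Theorem \ref{t4}.} Fix $s_1\in(s,T^*)$ and $R_0>0$ with $16R_0^2\le s_1-s$. Let
$$
m(R)=\sup\{|\gamma(t,a)|:\ \varrho\le R,\ s\le t<T^*\},
$$
which is finite by (\ref{g1}). The velocity is bounded for $s\le t\le s_1$, so by (\ref{g2}) there is $K_0$ such that $|\gamma|\le K_0\varrho$ at those times.

For $R\le R_0$ we apply the maximum principle to (\ref{g3}) in the tube $\{0<\varrho<R\}$, starting at time $s_1$. On the axis $\gamma=0$. In the tube, $\gamma\to0$ as $|a_3|\to\infty$, uniformly on compact time intervals. On the surface $\varrho=R$, Lemma \ref{l8} gives $|\gamma|\le(1-c)m(4R)$. We conclude that
$$
m(R)\le\max\{K_0R,\ (1-c)\,m(4R)\},\qquad0<R\le R_0 .
$$
Choose $\alpha\in(0,1)$ with $4^{-\alpha}\ge1-c$. Then
$$
R^{-\alpha}m(R)\le\max\{K_0R_0^{1-\alpha},\ (4R)^{-\alpha}m(4R)\},
$$
and iteration shows that $R^{-\alpha}m(R)$ is bounded on $(0,R_0]$. By (\ref{g2}), there is $K_1$ such that $|\Gamma(x,t)|\le K_1r^\alpha$ for all small $r$ and all $t\in[s,T^*)$. Lemma \ref{l7} then continues the solution beyond $T^*$, which is impossible. \hfill$\Box$

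\end{document}
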